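\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DC}{{\mathbb C}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\hCW}{{\widehat{\mathcal W}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\hfg}{{\widehat{\mathfrak g}}}
\newcommand{\tfg}{{\widetilde{\mathfrak g}}}
\newcommand{\hfh}{{\widehat{\mathfrak h}}}
\newcommand{\hfn}{{\widehat{\mathfrak n}}}
\newcommand{\hfhd}{\widehat{\mathfrak h}^\star}
\newcommand{\Rre}{{\widehat R}^{+,\mathrm{re}}}
\newcommand{\rDelta}{{\overline\Delta}}
\newcommand{\orho}{{\overline\rho}}
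\newcommand{\crit}{{\operatorname{crit}}}
\newcommand{\bk}{{\mathbf k}}
\DeclareMathOperator{\cha}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The restricted linkage principle]{A short proof of the linkage principle for restricted Verma modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arakawa and Fiebig that the highest weights of the simple subquotients of a restricted Verma module lie in one orbit of the integral Weyl group. We deform the level and factor the leading coefficient of the Kac--Kazhdan determinant. This gives a Jantzen sum formula with a correction term, of which only the sign is needed. The proof uses no projective objects and no knowledge of the generic or subgeneric multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

The representations of an affine Kac--Moody algebra $\hfg$ at the critical level are acted on by a large commutative algebra, the Feigin--Frenkel center. This accounts for their role in the geometric Langlands program. It also means that a critical Verma module $\Delta(\lambda)$ contains a copy of $\Delta(\lambda-n\delta)$ for each positive imaginary root $n\delta$, so the usual linkage principle fails. Dividing by the central elements of non-zero degree one obtains the restricted Verma module $\rDelta(\lambda)$. Feigin and Frenkel conjectured that this restores linkage, i.e.~that a simple module $L(\mu)$ can occur in $\rDelta(\lambda)$ only if $\mu$ is in the orbit of $\lambda$ under the integral Weyl group.

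Arakawa and Fiebig proved this in \cite[Theorem 5.1]{AF2}. They construct deformed restricted projective objects, establish a BGG-reciprocity for them, and localize at prime ideals of height one. K\"ubel \cite{Kue} found a shorter proof, in which a sum formula for the Jantzen filtration of $\rDelta(\lambda)$ replaces the projective objects. Both proofs are reductions to two special cases that have to be settled beforehand. One is the simplicity of generic restricted Verma modules. The other is the multiplicity formula for subgeneric ones, which is the main result of \cite{AF1} and is obtained there by quantum Drinfeld--Sokolov reduction.

In this paper we prove the linkage principle for all critical weights at once, without these special cases (Theorem \ref{thm-main}). Beyond textbook material we use two results, both of which belong to the background of the earlier proofs as well: the Kac--Kazhdan determinant formula, and the freeness of $\Delta(\lambda)$ over the negative part of the center. The latter serves only to give the character of $\rDelta(\lambda)$. From them we derive an identity
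$$
\sum_{i>0}\cha\rDelta(\lambda)^i+\sum_{n>0}b_n\cha\rDelta(\lambda-n\delta)=\sum_{\beta}\cha\rDelta(s_\beta.\lambda),
$$
where $\rDelta(\lambda)^i$ is the Jantzen filtration and $\beta$ runs over the positive real roots with $s_\beta.\lambda<\lambda$. K\"ubel's formula is of this form, with coefficients $b_n$ computed from the subgeneric case. Our point is that they need not be computed. They arise as orders of vanishing of power series, so $b_n\ge0$. Hence each simple subquotient of $\rDelta(\lambda)^1$ occurs in some $\rDelta(s_\beta.\lambda)$, and linkage follows by induction. The results of \cite{AF2} on projective objects are neither used nor reproved.

Our tools have the following origins. The concluding induction is Jantzen's \cite{Jan}, and the filtration of $\rDelta(\lambda)$ is the one studied in \cite{Kue}. Dividing the commutator with a central element by the distance to the critical level is an idea that goes back to Hayashi \cite{Hay}; it underlies the Poisson structure on the center \cite{FF,Fre}. Ku \cite{Ku} and Gorelik \cite{Gor} showed that a \emph{generic} critical Verma module, with its Jantzen filtration, looks like a Fock module of a Heisenberg algebra with the filtration by polynomial degree. Proposition \ref{prop-wick}, a form of Wick's formula, can be viewed as a version of this picture that remains valid at non-generic weights.

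\section{Affine Kac--Moody algebras and their Verma modules}

In this section we fix notation and state the determinant formula. For the structure theory we refer to \cite{Kac}.

\subsection{Roots and the integral Weyl group}

Let $\fg$ be a finite dimensional simple complex Lie algebra of rank $l$, with Cartan subalgebra $\fh$, roots $R$ and positive roots $R^+$. Let
$$
\hfg=(\fg\otimes\DC[t,t^{-1}])\oplus\DC K\oplus\DC D=\hfn_-\oplus\hfh\oplus\hfn_+
$$
be its affinization, where $\hfh=\fh\oplus\DC K\oplus\DC D$, and put $\tfg=[\hfg,\hfg]$. Then $\hfhd=\fh^\star\oplus\DC\Lambda_0\oplus\DC\delta$, with $\Lambda_0$ and $\delta$ dual to $K$ and $D$. The real roots are the $\alpha+n\delta$ with $\alpha\in R$ and $n\in\DZ$, and $\Rre$ is the set of positive ones. The imaginary roots $n\delta$, $n\ne0$, have multiplicity $l$. Let $Q$ be the root lattice of $\hfg$ and $Q^+$ the monoid generated by the positive roots. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$.

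Fix $\rho\in\hfhd$ with value $1$ on all simple affine coroots, and put $w.\lambda=w(\lambda+\rho)-\rho$ for $w$ in the affine Weyl group. A weight $\lambda$ is \emph{critical} if $\lambda(K)=\crit:=-\rho(K)$. The \emph{integral Weyl group} $\hCW(\lambda)$ is generated by the reflections $s_\beta$ in the real roots $\beta$ with $\langle\lambda+\rho,\beta^\vee\rangle\in\DZ$. It depends only on the coset $\lambda+Q$. We set
$$
\Phi(\lambda):=\{\beta\in\Rre\mid\langle\lambda+\rho,\beta^\vee\rangle\in\DZ_{>0}\}.
$$

Let $\orho\in\fh^\star$ be half the sum of the roots in $R^+$. Since $(\alpha+n\delta)^\vee\in\alpha^\vee+\DC K$, we have
\begin{equation}\label{eq-orho}
\orho(K)=0\quad\text{and}\quad\langle\orho,\beta^\vee\rangle\ne0\text{ for all $\beta\in\Rre$}.
\end{equation}

\subsection{Characters and multiplicities}\label{sec-mult}

Let $\Delta(\lambda)$ be the Verma module with highest weight $\lambda$ and $L(\lambda)$ its simple quotient. For $\eta\in Q$ put $P(\eta)=\dim U(\hfn_-)_{-\eta}$, so that $\cha\Delta(\lambda)=\sum_\eta P(\eta)e^{\lambda-\eta}$.

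By triangularity, each formal sum $\sum_{\mu\le\lambda}f_\mu e^\mu$ has a unique expansion $\sum_{\mu\le\lambda}a_\mu\cha L(\mu)$, and $a_\mu$ depends linearly on the finitely many $f_\nu$ with $\mu\le\nu\le\lambda$. For the character of a subquotient $M$ of a Verma module, $a_\mu$ is the multiplicity $[M:L(\mu)]$ and is non-negative (cf.~\cite{DGK}).

\subsection{The Kac--Kazhdan determinant}

Let $\sigma$ be the anti-involution of $\hfg$ that fixes $\hfh$ pointwise and interchanges the Chevalley generators $e_i$ and $f_i$. Let $B$ be a commutative $\DC$-algebra and $\nu\colon\hfh\to B$ a linear map. The Verma module over $\hfg\otimes B$ with highest weight $\nu$ is free over $U(\hfn_-)\otimes B$ on a generator $v$. Its \emph{Shapovalov form} is the symmetric $B$-bilinear form with $(v,v)=1$ and $(um,m')=(m,\sigma(u)m')$ for $u\in U(\hfg)$. The spaces $(U(\hfn_-)_{-\eta}\otimes B)v$ are mutually orthogonal. If $B=\DC$, the radical of the form is the maximal submodule.

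\begin{theorem}[{\cite[Theorem 1]{KK}}]\label{thm-KK}
Up to a unit of $B$, the determinant of the Shapovalov form on $(U(\hfn_-)_{-\eta}\otimes B)v$ is
$$
\langle\nu+\rho,K\rangle^{N(\eta)}\prod_{\beta\in\Rre}\ \prod_{n\ge1}\big(\langle\nu+\rho,\beta^\vee\rangle-n\big)^{P(\eta-n\beta)},
$$
where $N(\eta)=l\sum_{n,r\ge1}P(\eta-rn\delta)$.
\end{theorem}

Here the first factor collects the contributions of the imaginary roots.

\section{Restricted Verma modules}

In this section we recall what we need about the center at the critical level.

\subsection{The Feigin--Frenkel center}\label{sec-FF}

The center of the universal affine vertex algebra of $\fg$ at the critical level has homogeneous generators $p^{(1)},\dots,p^{(l)}$ (cf.~\cite{FF}, \cite[Chapters 3 and 4]{Fre}). Their Fourier modes $p^{(i)}_s$, $s\in\DZ$, lie in the completion of $U(\tfg)/(K-\crit)$ with respect to the left ideals generated by $\fg\otimes t^n\DC[t]$, $n>0$. The element $p^{(i)}_s$ has weight $s\delta$ and commutes with $\tfg$. We grade the polynomial ring
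$$
\CZ=\DC[p^{(i)}_s\mid 1\le i\le l,\ s\in\DZ]=\bigoplus_{n\in\DZ}\CZ^n
$$
by giving $p^{(i)}_s$ the degree $s$.

We index the generators of negative degree by $I=\{1,\dots,l\}\times\DZ_{>0}$: for $a=(i,n)$ we put $p_a=p^{(i)}_{-n}$ and $n_a=n$. A \emph{multi-index} is a finitely supported family $\bk=(k_a)_{a\in I}$ of non-negative integers. We write
$$
|\bk|=\sum_a k_a,\qquad \|\bk\|=\sum_a k_an_a,\qquad \bk!=\prod_a k_a!.
$$
The character of $\DC[p_a\mid a\in I]$ is the invertible series
$$
\Theta:=\sum_\bk e^{-\|\bk\|\delta}=\prod_{n\ge1}(1-e^{-n\delta})^{-l}.
$$

\subsection{The character formula}

\begin{definition}
The \emph{restricted Verma module} with critical highest weight $\lambda$ is $\rDelta(\lambda):=\Delta(\lambda)/\sum_{n\ne0}\CZ^n\Delta(\lambda)$.
\end{definition}

Elements of positive degree annihilate $\Delta(\lambda)$, and each monomial of negative degree is divisible by some $p_a$. Hence
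$$
\rDelta(\lambda)=\Delta(\lambda)\Big/\sum_{a\in I}p_a\Delta(\lambda).
$$

\begin{theorem}[{\cite[Theorem 9.5.3]{Fre}}]\label{thm-free}
For each critical $\lambda$ the module $\Delta(\lambda)$ is free over $\DC[p_a\mid a\in I]$. In particular,
\begin{equation}\label{eq-char}
\cha\Delta(\lambda)=\Theta\cdot\cha\rDelta(\lambda).
\end{equation}
\end{theorem}

\section{A deformation of the level}

From now on we fix a critical weight $\lambda$. In this section we move the level away from the critical value and show that, to leading order, suitable monomials in the central generators are orthogonal.

\subsection{The deformed Verma module}

Put $A=\DC[[x]]$ and $B=\DC[[x,y]]$. We regard $A$ both as a subring of $B$ and as $B/yB$. Let $\Delta_B$ be the Verma module over $B$ with generator $v$ and highest weight
$$
\nu=\lambda+x\orho+y\Lambda_0.
$$
Note that $\langle\nu+\rho,K\rangle=y$. So $\Delta_A:=\Delta_B/y\Delta_B$ is of critical level, and $\Delta_A/x\Delta_A=\Delta(\lambda)$. We say that the elements of $(U(\hfn_-)_{-\eta}\otimes B)v$ have weight $\lambda-\eta$.

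\subsection{The completed enveloping algebra}

We need a completion to which $\sigma$ extends, and we use the standard one (cf.~\cite{KacL}). The algebra $(U(\tfg)\otimes B)/(K-\crit-y)$ is graded by $Q$, and its part of weight $\gamma$ is
$$
\bigoplus_{\eta\in Q^+}U(\hfn_-)_{\gamma-\eta}\otimes U(\fh)\otimes U(\hfn_+)_\eta\otimes B.
$$
We replace this direct sum by the direct product, and let $\CU_B$ be the direct sum of these products over all $\gamma$. The product of elements with indices $(\gamma,\eta)$ and $(\gamma',\eta')$ has a component with index $(\gamma+\gamma',\theta)$ only if $\theta\ge\eta'$ and $\theta\ge\eta+\gamma'$. So each component of a product depends on only finitely many components of the factors. It follows that $\CU_B$ is an associative $B$-algebra. It has no $y$-torsion and $\sigma$ extends to it. It acts on $\Delta_B$, since each vector is annihilated by almost all $U(\hfn_+)_\eta$, and $(um,m')=(m,\sigma(u)m')$ holds for all $u\in\CU_B$.

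The quotient $\CU_A:=\CU_B/y\CU_B$ is the analogous completion over $A$ at the critical level. Elements of the left ideal generated by $\fg\otimes t^n\DC[t]$, $n>0$, only have components with $\eta(D)\ge n$. Hence each $p_a$ defines an element of $\CU_A$. It commutes with $\tfg$, so it is central by the finiteness property above.

\begin{lemma}\label{lem-chi}
Let $w\in\CU_A$ be central and put $\chi(w):=(v,wv)\in A$. Then $(m,wm')=\chi(w)(m,m')$ for all $m,m'\in\Delta_A$.
\end{lemma}

\begin{proof}
Write $m=uv$. Then $(m,wm')=(v,w\sigma(u)m')$, and $\sigma(u)m'$ lies in $(m,m')v+\hfn_-\Delta_A$. The space $\hfn_-\Delta_A$ is stable under $w$ and orthogonal to $v$.
\end{proof}

Note that $\chi(w)=0$ if $w$ has non-zero weight.

\subsection{Derivations}\label{sec-der}

For $a\in I$ choose a preimage $z_a\in\CU_B$ of $p_a$ of weight $-n_a\delta$. Like $z_a$, the element $\sigma(z_a)$ is central modulo $y$. So
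$$
\partial_a(u):=y^{-1}[\sigma(z_a),u]
$$
defines a $B$-linear derivation of $\CU_B$. It induces a derivation of $\CU_A$, which, like any derivation, preserves the center. We have $\sigma(z_a)v=0$ for weight reasons, and therefore
\begin{equation}\label{eq-adj}
(z_am,uv)=y\,(m,\partial_a(u)v)\qquad\text{for $m\in\Delta_B$, $u\in\CU_B$}.
\end{equation}

Put $c_{ab}:=\chi(\partial_a(z_b))\in A$, where the argument is read modulo $y$. By \eqref{eq-adj} this is the value of $y^{-1}(z_av,z_bv)$ at $y=0$. So $c_{ab}=c_{ba}$, and $c_{ab}=0$ unless $n_a=n_b$.

Each symmetric bilinear form on a free $A$-module of finite rank has an orthogonal basis. Indeed, after dividing a non-zero form by a power of $x$ we find a vector whose square is a unit, and this vector splits off. Hence, after transforming $z_{(1,n)},\dots,z_{(l,n)}$ by a matrix in $\operatorname{GL}_l(A)$ for each $n$, we can and will assume that
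$$
c_{ab}=0\quad\text{for $a\ne b$}.
$$
The new $z_a$ are still of weight $-n_a\delta$ and central modulo $y$, so the above applies to them. We also still have $\sum_az_a\Delta(\lambda)=\sum_ap_a\Delta(\lambda)$.

We write $c_a=c_{aa}$. For a multi-index $\bk$ we put $c^\bk=\prod_ac_a^{k_a}$ and $z^\bk=\prod_az_a^{k_a}$, the latter product being taken in some fixed order on $I$.

\subsection{An orthogonality relation}

The following is the main step of the proof.

\begin{proposition}\label{prop-wick}
Let $m,m'\in\Delta_B$ and let $\bk,\bk'$ be multi-indices. Then $(z^\bk m,z^{\bk'}m')$ is divisible by $y^{|\bk|}$. If $|\bk'|\ge|\bk|$, then modulo $y$ we have
$$
y^{-|\bk|}(z^\bk m,z^{\bk'}m')\equiv
\begin{cases}
\bk!\,c^\bk\,(m,m'),&\text{if $\bk'=\bk$},\\
0,&\text{otherwise}.
\end{cases}
$$
\end{proposition}

\begin{proof}
Write $z^\bk=z_{a_1}\cdots z_{a_r}$ with $r=|\bk|$, and $m'=uv$. Applying \eqref{eq-adj} $r$ times gives
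$$
(z^\bk m,z^{\bk'}m')=y^r\big(m,\partial_{a_r}\cdots\partial_{a_1}(z^{\bk'}u)v\big).
$$
This proves the divisibility. By symmetry the pairing is also divisible by $y^{|\bk'|}$, which settles the case $|\bk'|>r$.

So let $z^{\bk'}=z_{b_1}\cdots z_{b_r}$. We expand $\partial_{a_r}\cdots\partial_{a_1}(z_{b_1}\cdots z_{b_r}u)$ in $\CU_A$ by the Leibniz rule. Each way of distributing the $r$ derivations among the factors gives a term $w_1\cdots w_ru'$, where $w_j$ is an iterated derivative of $z_{b_j}$ and $u'$ is one of $u$. The $w_j$ are central, so by Lemma \ref{lem-chi} this term contributes
$$
\chi(w_1)\cdots\chi(w_r)\,(m,u'v).
$$
Since $\chi(z_{b_j})=0$, the contribution vanishes unless each $z_{b_j}$ is differentiated. In that case each $z_{b_j}$ receives exactly one derivation and $u$ receives none. The total is therefore
$$
\sum_{\pi}c_{a_{\pi(1)}b_1}\cdots c_{a_{\pi(r)}b_r}\,(m,m'),
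$$
where $\pi$ runs over the permutations of $\{1,\dots,r\}$. As the matrix $(c_{ab})$ is diagonal, this is the claimed expression.
\end{proof}

\section{The restricted linkage principle}

In this section we prove the theorem of Arakawa and Fiebig, in the form of a strong linkage principle.

\begin{theorem}\label{thm-main}
Let $\lambda,\mu\in\hfhd$ be critical and suppose that $[\rDelta(\lambda):L(\mu)]\ne0$. Then there is a chain $\lambda=\lambda_0>\lambda_1>\dots>\lambda_r=\mu$, $r\ge0$, with $\lambda_{i+1}=s_{\beta_i}.\lambda_i$ for some $\beta_i\in\Phi(\lambda_i)$. In particular, $\mu\in\hCW(\lambda).\lambda$.
\end{theorem}

\subsection{The Jantzen filtration}

Choose weight vectors $m_j\in\Delta_B$ whose images form a basis of $\rDelta(\lambda)$. The images of the vectors $z^\bk m_j$ span $\Delta(\lambda)$, by descending induction on the weight, and by \eqref{eq-char} they form a basis. The weight spaces of $\Delta_B$ are free of finite rank over the local ring $B$, so the $z^\bk m_j$ form a $B$-basis of $\Delta_B$.

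The $z_a$ are central in $\CU_A$. Hence $\sum_az_a\Delta_A$ is a submodule of $\Delta_A$, spanned by the $z^\bk m_j$ with $\bk\ne0$. The quotient
$$
\rDelta_A:=\Delta_A\Big/\sum_az_a\Delta_A
$$
is thus free over $A$ with basis $(m_j)$, and $\rDelta_A/x\rDelta_A=\rDelta(\lambda)$. By Lemma \ref{lem-chi} the Shapovalov form descends to $\rDelta_A$. For $\eta\in Q$ let $d_\eta\in A$ be its determinant on the space of weight $\lambda-\eta$ (with $d_\eta=1$ if this space is zero).

Let $\rDelta(\lambda)^i\subset\rDelta(\lambda)$ be the image of the submodule
$$
\{m\in\rDelta_A\mid(m,\rDelta_A)\subset x^iA\}.
$$
Then $\rDelta(\lambda)^1$ is the radical of the form on $\rDelta(\lambda)$, so $\rDelta(\lambda)/\rDelta(\lambda)^1\cong L(\lambda)$. Let $\ord$ denote the $x$-adic valuation on $A$. Computing in an orthogonal basis (cf.~Section \ref{sec-der}) we obtain Jantzen's identity
\begin{equation}\label{eq-jantzen}
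\sum_{i>0}\dim\rDelta(\lambda)^i_{\lambda-\eta}=\ord d_\eta,\qquad\text{provided that $d_\eta\ne0$}.
\end{equation}

\subsection{A sum formula}

\begin{proposition}\label{prop-sum}
All $c_a$ and all $d_\eta$ are non-zero, and
$$
\sum_{i>0}\cha\rDelta(\lambda)^i+\sum_{a\in I,\ r\ge1}\ord(c_a)\cha\rDelta(\lambda-rn_a\delta)=\sum_{\beta\in\Phi(\lambda)}\cha\rDelta(s_\beta.\lambda).
$$
In each of these sums only finitely many terms contribute to a given weight.
\end{proposition}

\begin{proof}
Fix $\eta\in Q^+$ and consider the basis vectors $z^\bk m_j$ of weight $\lambda-\eta$. For $a\in I$ let $N_a(\eta)$ be the sum of their exponents $k_a$. Those with $k_a\ge r$ are in bijection with the basis vectors of weight $\lambda-\eta+rn_a\delta$. Hence
$$
N_a(\eta)=\sum_{r\ge1}P(\eta-rn_a\delta),\qquad\text{and so}\qquad\sum_{a\in I}N_a(\eta)=N(\eta).
$$

In the Gram matrix of these vectors we divide the row of $z^\bk m_j$ by $y^{|\bk|}$. This divides the determinant by $y^{N(\eta)}$, which is exactly the first factor in Theorem \ref{thm-KK}. Now we set $y=0$. If we order the multi-indices by increasing $|\bk|$, then by Proposition \ref{prop-wick} the resulting matrix is block triangular, with one diagonal block for each $\bk$. This block is $\bk!\,c^\bk$ times the Gram matrix of $\rDelta_A$ in weight $\lambda-\eta+\|\bk\|\delta$. So Theorem \ref{thm-KK} yields, up to a unit of $A$,
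\begin{multline*}
\prod_\bk d_{\eta-\|\bk\|\delta}\cdot\prod_{a\in I}c_a^{N_a(\eta)}\\
=\prod_{\beta\in\Rre}\ \prod_{n\ge1}\big(\langle\lambda+\rho,\beta^\vee\rangle-n+x\langle\orho,\beta^\vee\rangle\big)^{P(\eta-n\beta)}.
\end{multline*}
On both sides almost all factors are equal to $1$.

By \eqref{eq-orho}, the linear term in brackets has order $1$ if $n=\langle\lambda+\rho,\beta^\vee\rangle$, and order $0$ otherwise. In the first case $\beta\in\Phi(\lambda)$ and $\lambda-n\beta=s_\beta.\lambda$. In particular the right hand side is non-zero. Hence $d_\eta\ne0$, and taking $\eta=n_a\delta$ we get $c_a\ne0$.

We apply $\ord$ to both sides, multiply by $e^{\lambda-\eta}$ and sum over $\eta$. By \eqref{eq-jantzen} the result is
$$
\Theta\sum_{i>0}\cha\rDelta(\lambda)^i+\sum_{a\in I,\ r\ge1}\ord(c_a)\cha\Delta(\lambda-rn_a\delta)=\sum_{\beta\in\Phi(\lambda)}\cha\Delta(s_\beta.\lambda),
$$
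with finitely many terms in each weight. All highest weights here are critical, so by \eqref{eq-char} it remains to divide by $\Theta$.
\end{proof}

\begin{remark}
We do not determine the numbers $\ord(c_a)$. K\"ubel's more precise formula \cite{Kue} amounts to the statement that $\sum_{i}\ord c_{(i,n)}$ is the number of $\alpha\in R$ with $\langle\lambda+\rho,\alpha^\vee\rangle=n$. For $\fg=\mathfrak{sl}_2$ this can be seen from the Virasoro relations, which show that $c_{(1,n)}$ is a unit times $(\langle\lambda+\rho,\alpha^\vee\rangle+x)^2-n^2$, where $\alpha$ is the positive root. All we use below is that $c_a$ lies in $A$, so that $\ord(c_a)\ge0$.
\end{remark}

\subsection{The proof of Theorem \ref{thm-main}}

\begin{proof}
Suppose that $[\rDelta(\lambda):L(\mu)]\ne0$. Then $\mu\le\lambda$, and we use induction on the height of $\lambda-\mu$. If $\mu=\lambda$ there is nothing to show. Otherwise $[\rDelta(\lambda)^1:L(\mu)]>0$. We compare the coefficients of $\cha L(\mu)$ in Proposition \ref{prop-sum}, as in Section \ref{sec-mult}. Each term on the left hand side contributes a non-negative number, so
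$$
0<[\rDelta(\lambda)^1:L(\mu)]\le\sum_{\beta\in\Phi(\lambda)}[\rDelta(s_\beta.\lambda):L(\mu)].
$$
Hence $L(\mu)$ occurs in $\rDelta(s_\beta.\lambda)$ for some $\beta\in\Phi(\lambda)$. The weight $\lambda_1=s_\beta.\lambda$ is critical and $\mu\le\lambda_1<\lambda$, so the induction hypothesis provides the rest of the chain. Finally, each $\lambda_i$ lies in $\lambda+Q$, so $s_{\beta_i}\in\hCW(\lambda_i)=\hCW(\lambda)$. Therefore $\mu\in\hCW(\lambda).\lambda$.
\end{proof}

\end{document}
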